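\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bJ}{\mathbf J}

\begin{document}

\title[Periodic waves in the long-period limit]{Sharp long-period limit and orbital stability of exact periodic traveling waves for the derivative nonlinear Schr\"odinger equation}
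\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55, 35C07; Secondary 35B35, 33E05}
\keywords{derivative nonlinear Schr\"odinger equation, periodic traveling waves, algebraic soliton, long-period limit, orbital stability}

\begin{abstract}
We show that every soliton of the derivative nonlinear Schr\"odinger equation, the algebraic one included, is the long-period limit of exact periodic traveling waves with the same frequency and speed. These waves exist on every large torus and in every gauge, and we find the exact order of convergence in all Sobolev norms. We also decide the orbital stability of all single-bump periodic waves outside one hypersurface of parameters. The waves constructed by Hayashi are stable in their whole range, and so are the approximations of the exponentially decaying solitons. The approximations of the algebraic soliton alternate between stability and instability as the period grows, with a sharp threshold.
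\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
For $a\in\R$ we consider
\begin{equation}\label{eq}
i\partial_tu+\partial_x^2u+(1-2a)i|u|^2\partial_xu-2iau^2\partial_x\bar u+a\big(a+\tfrac12\big)|u|^4u=0
\end{equation}
on the torus $\T_{2L}=\R/2L\Z$. The value $a=-\frac12$ gives the derivative nonlinear Schr\"odinger equation $i\partial_tu+\partial_x^2u+i\partial_x(|u|^2u)=0$, which is completely integrable \cite{KN}. The value $a=0$ gives $i\partial_tu+\partial_x^2u+i|u|^2\partial_xu=0$. On the line these equations are all gauge equivalent. On a torus the gauge factor changes the boundary condition. Throughout we put
\[
g=a-\tfrac14,\qquad \lambda=2a+\tfrac12 .
\]

On the line, \eqref{eq} has a soliton $e^{i\omega t}\varphi(x-ct)$ whenever
\begin{equation}\label{WC}
\omega>c^2/4,\qquad\text{or}\qquad \omega=c^2/4\ \text{ and }\ c>0 .
\end{equation}
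It is given by $\varphi=\Phi\exp(\frac{ic}2x+ig\int_0^x\Phi^2)$, where in the two cases respectively
\[
\Phi^2=\frac{4\omega-c^2}{\sqrt\omega\cosh(\sqrt{4\omega-c^2}\,x)-c/2},\qquad
\Phi^2=\frac{4c}{1+c^2x^2}.
\]
The second case is called massless; its soliton decays algebraically and has mass $4\pi$. Orbital stability on the line is due to Colin and Ohta \cite{CO} in the first case and to Shen, Wu and Yang \cite{SWY} in the second.

Hayashi \cite{H} studied the long-period limit for $a=\frac14$. For $L$ above an explicit value $L_0(\omega,c)$ he constructed a positive $2L$-periodic solution $\Phi^L$ of the equation satisfied by $\Phi$. He proved that $\Phi^L-\Phi\to0$ in $H^m(-L,L)$ and in $C^m([-L,L])$, without a rate. The function $e^{icx/2}\Phi^L$ is $2L$-periodic only if $cL\in2\pi\Z$, so the speed has to vary with $L$. For $a=-\frac12$ and $a=0$ his construction gives approximate solutions. The obstacle is a nonlocal condition on the phase, which was examined, partly numerically, in \cite{MSY}. Stability was left open in \cite{H}.

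Later, Hakkaev, Stanislavova and Stefanov \cite{HSS} considered, for $a=-\frac12$, a three-parameter family of waves with moduli of the same kind. They showed that co-periodic spectral stability is equivalent to the negativity of a determinant, and they exhibited a region where it holds. Chen, Pelinovsky and Upsal \cite{CPU} classified the full four-parameter family by the roots of a polynomial and studied its modulational instability with the help of numerics. For $a=-\frac12$ the periodic Cauchy problem is locally well-posed in $H^s$, $s\ge\frac12$ \cite{Herr}, and globally well-posed in $H^1$ \cite{BP}.

\subsection{Main results}
A \emph{single-bump wave} on $\T_{2L}$ is a solution $e^{i\omega t}U(x-ct)$ of \eqref{eq} such that $U$ is $2L$-periodic and $|U|$ is nonconstant with minimal period $2L$. Our first theorem removes the restrictions on the gauge, the speed and the period, and gives the exact order of convergence.

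\begin{theorem}\label{thm1}
Let $a\in\R$ and let $(\omega,c)$ satisfy \eqref{WC}. For every sufficiently large $L$, equation \eqref{eq} has a single-bump wave $U^L$ on $\T_{2L}$ with frequency $\omega$ and speed $c$ such that, for all $m\in\Z_{\ge0}$ and $1\le p\le\infty$,
\begin{equation}\label{rate}
\|U^L-\varphi\|_{W^{m,p}(-L,L)}\asymp
\begin{cases}e^{-L\sqrt{\omega-c^2/4}}&\text{if }\omega>c^2/4,\\[2pt]
L^{-1+1/p}&\text{if }\omega=c^2/4.\end{cases}
\end{equation}
The implied constants are independent of $L$.
\end{theorem}

\begin{remark}
Let $k=\sqrt{\omega-c^2/4}>0$. No $2L$-periodic function approximates $\varphi$ to a better order in $C^1([-L,L])$. Indeed $\varphi'/\varphi\to\frac{ic}2\mp k$ as $x\to\pm\infty$, so the values of $(\varphi,\varphi')$ at $L$ and $-L$ differ by at least a constant times $e^{-kL}$.
\end{remark}

We turn to stability. Solutions of \eqref{eq} are taken in $C(I;H^2(\T_{2L}))$, and we put
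\[
d_U(f)=\inf_{\gamma,y\in\R}\|f-e^{i\gamma}U(\cdot-y)\|_{H^1(\T_{2L})}.
\]
We call $U$ \emph{stable} if there are $\delta,C>0$ such that $d_U(u(0))<\delta$ implies $d_U(u(t))\le Cd_U(u(0))$ for as long as $u$ exists. We call $U$ \emph{unstable} if there are $\eps>0$ and smooth data, arbitrarily close to $U$ in $H^1$, from which no solution exists and satisfies $d_U(u(t))<\eps$ for all $t\ge0$. For $a=-\frac12$ the well-posedness results just quoted turn these into the usual statements about the global $H^1$ flow.

One might expect all the waves $U^L$ to inherit the stability of the soliton. This is true if $\omega>c^2/4$ and false in the massless case.

\begin{theorem}\label{thm2}
There is a universal constant $\alpha_*\in(0,\pi)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\omega>c^2/4$, then $U^L$ is stable for all large $L$.
\item[(ii)] Let $\omega=c^2/4$, $c>0$, and $\alpha_L=\operatorname{dist}(cL+4\pi g,2\pi\Z)$. For each $\delta>0$ and all large $L$, the wave $U^L$ is stable if $\alpha_L\le\alpha_*-\delta$ and unstable if $\alpha_L\ge\alpha_*+\delta$. The same holds for any family of single-bump waves on $\T_{2L}$, with frequency $\omega$ and speed $c$, that converges to $\varphi$ in $C^1_{\rm loc}(\R)$.
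\item[(iii)] In the massless case, every large torus carries a stable single-bump wave $\widetilde U^L$ with frequency $\gamma_L^2\omega$ and speed $\gamma_Lc$, where $\gamma_L=1+O(L^{-1})$, such that $\|\widetilde U^L-\varphi\|_{W^{m,p}(-L,L)}\lesssim L^{-1+1/p}$ for all $m,p$.
\end{enumerate}
\end{theorem}

The constant $\alpha_*$ is defined in Section~\ref{sec5}. A rough numerical evaluation, which we do not use, gives $\alpha_*\approx0.75\pi$.

Theorem~\ref{thm2} rests on a classification valid for all parameters and all periods. Given a traveling wave $U$, write
\begin{equation}\label{UW}
U=We^{i\chi},\qquad \chi=\frac c2x+g\int_0^x|W|^2 .
\end{equation}
The quantities
\begin{equation}\label{inv}
\begin{gathered}
b=\im(\overline WW'),\qquad \kappa=\omega-\tfrac{c^2}4+\lambda b,\\
h=|W'|^2-\kappa|W|^2-\tfrac c4|W|^4+\tfrac1{16}|W|^6
\end{gathered}
\end{equation}
are constant. We associate with $U$ the polynomial
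\begin{equation}\label{P}
P(s)=\big(s^2+\kappa+\tfrac b2\big)^2-4bs^2+2(h+bc)s-ch .
\end{equation}
Up to a change of variable and a constant factor, it is the polynomial of \cite{CPU}.

\begin{theorem}\label{thm3}
Let $a,\omega,c\in\R$ and $L>0$, and let $U$ be a single-bump wave on $\T_{2L}$. Count the real roots of $P$ with multiplicity.
\begin{enumerate}
\item[(i)] If $P$ has no real root or four real roots, then $U$ is stable.
\item[(ii)] Suppose that $P$ has exactly two real roots $s_1\le s_2$. If $s_1=s_2\ne0$, then $U$ is stable. If $s_1<s_2$, put
\[
I(P)=\int_{s_1}^{s_2}\frac{s^2-\min(s_1^2,s_2^2)}{\sqrt{|P(s)|}}\,ds .
\]
Then $U$ is stable if $I(P)>0$ and unstable if $I(P)<0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Every single-bump wave with $b=0$ and $h<0$ is stable. In particular, Hayashi's waves $e^{icx/2}\Phi^L$ are stable for all $(\omega,c)$ in \eqref{WC} and all $L>L_0(\omega,c)$ with $cL\in2\pi\Z$. Moreover, \eqref{rate} holds for $\Phi^L-\Phi$ for all large $L$.
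\end{corollary}

The first assertion also covers the nonvanishing waves listed in \cite[Proposition~1]{HSS}. It gives their nonlinear stability with no condition on a determinant.

\subsection{Related problems and remarks}
Our stability analysis uses the energy--momentum method \cite{GSS}. Its formulation through the Hessian of an action integral, and the index formula in Proposition~\ref{index}, follow Benzoni-Gavage, Mietka and Rodrigues \cite{BMR}. We include a proof, because we need waves that vanish somewhere and waves with a critical period function. See \cite{GH,DU} for the cubic Schr\"odinger equation, and \cite{BMR2} for long waves in the setting of \cite{BMR}.

The main step is an explicit diagonalization of this Hessian by the roots of $P$. The idea of using branch points as coordinates comes from Whitham theory \cite{FFM}, and the function $\zeta$ below is the auxiliary spectral variable of finite-gap theory; see \cite{K}. The proof itself uses no inverse scattering.

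Theorem~\ref{thm3} leaves out the borderline cases $I(P)=0$ and $s_1=s_2=0$. We do not decide them, nor the sequences in Theorem~\ref{thm2}(ii) with $\alpha_L\to\alpha_*$. Perturbations always have the period of $|U|$, so there is no conflict with the modulational instability found in \cite{CPU}.

\subsection{Organization of the paper}
Section~\ref{sec2} collects facts about the profile equation. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, Theorem~\ref{thm3} in Section~\ref{sec4}, and Theorem~\ref{thm2} in Section~\ref{sec5}. Two monotonicity statements are proved in the appendices.

\section{Preliminaries}\label{sec2}
Substituting \eqref{UW} into the equation for $U$ gives
\begin{equation}\label{W}
W''=\kappa W+\tfrac c2|W|^2W-\tfrac3{16}|W|^4W,\qquad \kappa=\omega-\tfrac{c^2}4+\lambda\im(\overline WW').
\end{equation}
The coefficient of $W$ is real, so $b$ is constant, and then so is $h$. The function $\rho=|W|^2$ satisfies
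\begin{equation}\label{rho}
\rho'^2=Q(\rho):=-\tfrac14\rho^4+c\rho^3+4\kappa\rho^2+4h\rho-4b^2,\qquad \rho''=\tfrac12Q'(\rho).
\end{equation}
Each derivative $\partial_x^mU$ is a fixed polynomial in $U,U'$ and their conjugates. Hence, if $U$ and $\varphi$ have the same $(\omega,c)$ and $U,U'$ are bounded, then pointwise
\begin{equation}\label{high}
|\partial_x^m(U-\varphi)|\le C_m\big(|U-\varphi|+|U'-\varphi'|\big).
\end{equation}

By a \emph{profile} we mean a solution $W$ of \eqref{W} for which $\rho$ is nonconstant and periodic. Then $\rho$ oscillates between two consecutive simple roots $0\le\rho_-<\rho_+$ of $Q$. We normalize $W(0)=\sqrt{\rho_+}$. Then $W'(0)=ib/\sqrt{\rho_+}$ and $W(-x)=\overline{W(x)}$. Let $T$ be the minimal period of $\rho$ and $M=\int_0^T\rho$. We have $W(x+T)=e^{i\alpha}W(x)$ for some $\alpha\in\R$, and $U$ is $T$-periodic exactly when
\begin{equation}\label{phase}
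\alpha+\tfrac12cT+gM\in2\pi\Z .
\end{equation}

Put $\Psi=e^{icx/2}W$ and $\theta=\alpha+cT/2$. On the real Hilbert space
\[
X=\{f\in H^1_{\rm loc}(\R):f(x+T)=e^{i\theta}f(x)\},
\]
with integrals taken over one period and $(f_1,f_2)=\re\int f_1\bar f_2$, define
\[
\cE(f)=\int\tfrac12|f'|^2-\tfrac1{32}|f|^6,\quad \cM(f)=\int|f|^2,\quad
\cP(f)=\int\tfrac14|f|^4-\im(\bar ff').
\]
With $w=\kappa+c^2/4$, equation \eqref{W} says that $\Psi$ is a critical point of
\[
S=\cE+\tfrac w2\cM+\tfrac c2\cP .
\]

If $u$ solves \eqref{eq}, then $u\exp(i(a'-a)\int_0^x|u|^2)$ solves \eqref{eq} with $a'$ in place of $a$, up to a phase depending only on $t$. Let $\cG u=u\exp(-ig\int_0^x|u|^2)$, so that $\cG U=\Psi$. The energy, mass and momentum conserved by \eqref{eq} are $\cE(\cG u)$, $\cM(u)$ and $\cP(\cG u)$.

Since $\rho_\pm$ are simple roots, the profiles form locally an analytic family with parameters
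\[
\bp=(\mu,b,w,c),\qquad \mu=h+bc .
\]
This includes the profiles with $\rho_-=0$. The map
\[
G(\bp)=\big(\tfrac12T,\,-\theta,\,\tfrac12M,\,\tfrac12\cP(\Psi)\big)
\]
is analytic for a local choice of $\theta$, and we set $\bJ=DG$.

If $b\ne0$, then $r=\sqrt\rho$ is positive and $\theta=\int_0^T(c/2+b/\rho)$. In this case the action is
\[
\Theta=\int_0^Tr'^2\,dx=2\int_{\sqrt{\rho_-}}^{\sqrt{\rho_+}}\Big(\mu-bc+\big(w-\tfrac{c^2}4\big)r^2+\tfrac c4r^4-\tfrac{r^6}{16}-\tfrac{b^2}{r^2}\Big)^{1/2}dr .
\]
Differentiating under the integral gives $\nabla\Theta=G$. Thus $\bJ$ is the Hessian of $\Theta$ when $b\neq0$, and by continuity $\bJ$ is always symmetric.

\section{Existence of exact periodic traveling waves}\label{sec3}
\subsection{The case $\omega>c^2/4$}\label{exp}
Let $k=\sqrt{\omega-c^2/4}$. There is $A>0$ such that $e^{kx}(\Phi,\Phi')\to A(1,-k)$ as $x\to\infty$. We solve \eqref{W} with
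\[
W(0)=\Phi(0)+\beta_1,\qquad W'(0)=i\beta_2,\qquad \beta\in\R^2,\quad|\beta|\lesssim e^{-2kL}.
\]
Then $b=\beta_2(\Phi(0)+\beta_1)$. As long as $\xi=W-\Phi$ is bounded by $1$, it satisfies
\[
\xi''=k^2\xi+\mathcal V(x)\xi+\lambda\Phi(0)\beta_2\Phi+\mathcal R,\qquad
|\mathcal R|\lesssim|\beta|^2\Phi+|\beta||\xi|+\Phi|\xi|^2+|\xi|^3 .
\]
Here $\mathcal V(x)$ is real-linear, preserves the real and imaginary axes, and is $O(e^{-2kx})$. Since $\mathcal V$ is integrable, the propagator of the homogeneous equation from $y\ge0$ to $x\ge y$ is $O(e^{k(x-y)})$.

Let $\beta_1\xi_1+\beta_2\xi_2$ be the solution when $\mathcal R$ is omitted. Then $e^{-kx}(\xi_j,\xi_j')\to\gamma_j(1,k)$ for some constants $\gamma_j$. The function $\xi_1$ is real, and its Wronskian with $\Phi'$ is constant. This gives $2k^2A\gamma_1=\Phi''(0)<0$. In the same way, the Wronskian of $\im\xi_2$ with $\Phi$ gives $2kA\im\gamma_2=\Phi(0)$. Therefore
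\[
Z=e^{2kL}(\beta_1\gamma_1+\beta_2\gamma_2)\in\mathbb C
\]
can replace $\beta$ as the unknown. We take $|Z|\le2A$.

If $|\xi|\lesssim e^{k(x-2L)}$ on a subinterval of $[0,L+1]$, then $|\mathcal R|\lesssim e^{k(x-4L)}$ there. By Duhamel's formula and a continuity argument, $\xi-\beta_1\xi_1-\beta_2\xi_2$ and its derivative are $O(Le^{k(x-4L)})$ on $[0,L+1]$. Hence, uniformly in $Z$,
\begin{gather}
|\xi|+|\xi'|\lesssim e^{k(x-2L)}\quad\text{on }[0,L+1],\label{e1}\\
e^{kL}W(x)=Ae^{-k(x-L)}+Ze^{k(x-L)}+o(1)\quad\text{in }C^1([L-1,L+1]).\label{e2}
\end{gather}

Since $U(-x)=\overline{U(x)}$, the function $U$ is $2L$-periodic if $U(L)$ is real and $U'(L)$ is imaginary. With $\chi=\chi(L)$, this means
\[
k^{-1}\re\big(e^{i\chi}W'(L)\big)+i\im\big(e^{i\chi}W(L)\big)=0 .
\]
By \eqref{e2}, this equation has the form $Z=Ae^{-2i\chi}+o(1)$. The right side is a continuous map of the disc $|Z|\le2A$ into itself. Brouwer's theorem gives a solution, and $|Z|=A+o(1)$. Let $U^L$ be the resulting wave.

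By \eqref{e1} and \eqref{W}, $\rho-\Phi^2\to0$ in $C^2([0,L+1])$. So $\rho<\rho(0)$ on $(0,L+1]$, and the minimal period of $\rho$ is $2L$.

On $[0,L]$ we have $|\rho-\Phi^2|\lesssim e^{-2kL}$. The difference between the phase $\chi$ and the corresponding phase of $\varphi$ therefore contributes $O(e^{-2kL})$ to $U^L-\varphi$ and to its derivative. From \eqref{e1} and \eqref{high} we obtain
\[
|\partial_x^m(U^L-\varphi)|\lesssim e^{k(|x|-2L)}\qquad(|x|\le L).
\]
By \eqref{e2}, $|U^L-\varphi|\gtrsim e^{-kL}$ on $[L-1,L]$. This proves Theorem~\ref{thm1} for $\omega>c^2/4$.

\subsection{The massless case}
Now $\kappa=\lambda b$. Each $(h,b)\ne(0,0)$ has a unique representation
\[
h=H\ell^{-4},\quad b=B\ell^{-3},\qquad(H,B)=(-\cos\vartheta,\sin\vartheta),\quad\ell>0,\quad\vartheta\in\R/2\pi\Z .
\]
For large $\ell$, the polynomial $Q$ has a simple root $\rho_+$ near $4c$, and its other roots are near $0$. Let $W$ solve \eqref{W} with $W(0)=\sqrt{\rho_+}$ and $W'(0)=ib/\sqrt{\rho_+}$.

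The largest real root $R_0\ge0$ of $q(R)=cR^3+4HR-4B^2$ is simple. So
\[
y_0(\vartheta)=\int_{R_0}^\infty\frac{dR}{\sqrt{q(R)}}
\]
is positive and continuous. For $0<|\vartheta|<\pi$ put
\begin{equation}\label{alpha0}
\alpha_0(\vartheta)=2B\int_{R_0}^\infty\frac{dR}{R\sqrt{q(R)}} .
\end{equation}
We show in Appendix~\ref{appA} that $\alpha_0$ extends to an odd increasing homeomorphism of $[-\pi,\pi]$. We extend it to $\R$ by $\alpha_0(\vartheta+2\pi)=\alpha_0(\vartheta)+2\pi$.

\begin{lemma}\label{massless}
For large $\ell$, the function $W$ is a profile. As $\ell\to\infty$, uniformly in $\vartheta$,
\[
T=2\ell\big(y_0(\vartheta)+o(1)\big),\qquad M\to4\pi,\qquad e^{i\alpha}\to e^{i\alpha_0(\vartheta)},
\]
and $\|U-\varphi\|_{W^{m,p}(-T/2,T/2)}\asymp\ell^{-1+1/p}$.
\end{lemma}

\begin{proof}
Put $\eps=1/\ell$, $V(y)=\ell W(\ell y)$ and $\Sigma=|V|^{-2}$. By \eqref{W} and \eqref{rho},
\begin{gather}
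V''=\eps\lambda BV+\tfrac c2|V|^2V-\tfrac3{16}\eps^2|V|^4V,\label{V}\\
\Sigma''=\tfrac c2+4\eps\lambda B\Sigma+6H\Sigma^2-8B^2\Sigma^3,\quad
\Sigma(0)=\tfrac{\eps^2}{4c}+O(\eps^5),\quad\Sigma'(0)=0 .\label{Sigma}
\end{gather}
Moreover $V=\Sigma^{-1/2}\exp(iB\int_0^y\Sigma)$ as long as $V\ne0$. The soliton corresponds to $\Sigma_*=(\eps^2+c^2y^2)/(4c)$ and $V_*=\Sigma_*^{-1/2}$.

Let $d=(\eps^2+y^2)^{1/2}$. On a small fixed interval $[0,\delta]$, equation \eqref{Sigma} gives $c/4\le\Sigma''\le c$, and so $\Sigma\asymp d^2$. It follows that $\Sigma''-\Sigma_*''=O(d^3)$, $\Sigma'-\Sigma_*'=O(d^4)$ and $\Sigma-\Sigma_*=O(d^5)$. Thus
\begin{equation}\label{m1}
|V-V_*|\lesssim d^2,\qquad|V'-V_*'|\lesssim d .
\end{equation}

The problem \eqref{Sigma} is regular at $\eps=0$, so $(V,V')(\delta)$ converges. The limit $V_0$ solves $V_0''=\frac c2|V_0|^2V_0$. The function $R=|V_0|^2$ satisfies $R'^2=q(R)$ and $R(0+)=\infty$. It therefore decreases to a nondegenerate minimum $R_0$ at $y=y_0$, and it is finite on $(0,2y_0)$.

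By continuous dependence for \eqref{V}, $V\to V_0$ in $C^2$ on $[\delta,\frac32y_0]$, uniformly in $\vartheta$. So the first positive critical point of $\rho$ is $\ell(y_0+o(1))$. Hence $W$ is a profile, and this point is $T/2$. The identity
\[
(W,W')(T/2)=e^{i\alpha}(\overline W,-\overline W')(T/2)
\]
and $(V_0,V_0')(y_0)\ne0$ show that $e^{i\alpha}$ converges uniformly to a continuous function of $\vartheta$. For $B\ne0$ the limit is $\exp(2iB\int_0^{y_0}R^{-1})=e^{i\alpha_0}$, and so it is $e^{i\alpha_0}$ for all $\vartheta$.

On $[\delta,T/(2\ell)]$ the functions $V,V_*$ and their derivatives are bounded, so \eqref{m1} holds there too. In the original variable, for $|x|\le T/2$,
\[
|W-\Phi|+|W'-\Phi'|\lesssim\ell^{-3}\langle x\rangle^2,\qquad|\rho-\Phi^2|\lesssim\ell^{-3}\langle x\rangle .
\]
This gives $M\to4\pi$. With \eqref{UW} and \eqref{high} it also gives $|\partial_x^m(U-\varphi)|\lesssim\ell^{-3}\langle x\rangle^2$, which implies the upper bound.

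For the lower bound, note that on $[y_0/2,y_0]$
\[
\ell\,(|U|-|\varphi|)(\ell y)\to|V_0(y)|-\frac2{\sqrt c\,y}.
\]
The limit is not identically zero, because $R'(y_0)=0$. Its $L^p$ norm is bounded below uniformly in $\vartheta$, by compactness.
\end{proof}

We now solve \eqref{phase}. For large $\ell$, choose the continuous branch $\alpha(\vartheta,\ell)$ with $\alpha-\alpha_0(\vartheta)\to0$. Given $L$, let $\bar\alpha\in[-\pi,\pi]$ be congruent to $-cL-4\pi g$ modulo $2\pi$. Consider the equations
\[
T-2L=0,\qquad\alpha+g(M-4\pi)-\bar\alpha=0
\]
on the rectangle $|\vartheta|\le2\pi$, $L/(2\max y_0)\le\ell\le2L/\min y_0$.

For large $L$, the first function has opposite signs on the two sides where $\ell$ is constant. The second has opposite signs on the sides $\vartheta=\pm2\pi$. The Poincar\'e--Miranda theorem gives a common zero. At this zero \eqref{phase} holds with $T=2L$, and $\ell\asymp L$. Lemma~\ref{massless} now completes the proof of Theorem~\ref{thm1}.\hfill$\square$

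\subsection{The rate for Hayashi's profiles}\label{hay}
Take $a=\frac14$ and $W=\Phi^L$. Then $b=0$. By \cite[Section~3]{H}, $Q$ has roots $\eta_1<0<\eta_2<\eta_3$, and $\eta_3\uparrow\Phi^2(0)$ as $L\to\infty$. So $h=\eta_1\eta_2\eta_3/16$ is negative and tends to $0$. In the massless case, \eqref{rate} for $\Phi^L-\Phi$ is Lemma~\ref{massless} with $\vartheta=0$.

If $\omega>c^2/4$, then $\beta_2=0$ and $\beta_1\uparrow0$. Define $L'$ by $\beta_1\gamma_1e^{2kL'}=A$, and apply \eqref{e1} and \eqref{e2} with $L'$ in place of $L$. The first estimate gives $2L>L'+1$, and the second gives a zero of $W'$ at $L'+o(1)$. The zeros of $W'$ are the multiples of $L$, so $L=L'+o(1)$. The rate follows as in Section~\ref{exp}.

\section{Orbital stability}\label{sec4}
\subsection{The constrained Morse index}
For a profile, let $\cT\subset X$ be the common kernel of $d\cM(\Psi)$ and $d\cP(\Psi)$. These two functionals are independent because $\rho$ is not constant. Let $n(\Psi)$ be the number of negative directions of $S''(\Psi)$ on $\cT$. We use the same notation for other quadratic forms.

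\begin{proposition}\label{index}
If $\det\bJ\ne0$, then the kernel of $S''(\Psi)|_{\cT}$ is spanned by $i\Psi$ and $\Psi'$, and $n(\Psi)=n(\bJ)-2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel.} Let $\xi$ belong to the kernel. For some real $\dot w,\dot c$,
\[
S''(\Psi)\xi+\tfrac{\dot w}2\cM'(\Psi)+\tfrac{\dot c}2\cP'(\Psi)=0 .
\]
This is the equation for $\Psi$, linearized with respect to $(\Psi,w,c)$. Since $\rho(0)\rho''(0)\ne0$, we may subtract a combination of $i\Psi$ and $\Psi'$ to obtain $\im\xi(0)=\re\xi'(0)=0$. The numbers $(\Psi(0),\im\Psi'(0),w,c)$ are local coordinates equivalent to $\bp$. Hence $\xi$ is the derivative of the normalized family of profiles in some direction $\dot\bp$.

Differentiate the identity $\Psi(x+T)=e^{i\theta}\Psi(x)$ and use $\xi\in X$. This gives $\dot T\Psi'=i\dot\theta\Psi$, so $\dot T=\dot\theta=0$. Since $\xi\in\cT$, the mass and momentum are also stationary. Thus $\bJ\dot\bp=0$, and so $\xi=0$.

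\emph{Step 2: a reduction.} The substitution $f(x)=e^{i\theta x/T}\tilde f(x/T)$ puts all the forms on a fixed space. There they depend continuously on $\bp$ and are compact perturbations of coercive forms. By Step 1, $n(\Psi)$ is locally constant where $\det\bJ\ne0$. So is $n(\bJ)$.

It therefore suffices to treat the profiles with $b\ne0$ and $T_\mu\ne0$, provided they are dense. To see that they are, fix $b\neq0$, $w$, $c$ and increase $\mu$. The period is analytic until either $\rho_-$ or $\rho_+$ becomes a multiple root and $T\to\infty$, or else $\mu\to\infty$ and $T\to0$. So $T$ is not constant in $\mu$.

\emph{Step 3: the count.} Describe a function near $\Psi$ by its modulus and the derivative $j$ of its phase. The profile has $j=c/2+b/\rho$. It is a critical point of $S-b\int j$ on $H^1_{\rm per}\times L^2$, with second variation
\begin{gather*}
\mathfrak q(f,\gamma)=(\cL f,f)+\int\rho\Big(\gamma+\frac{2bf}{r^3}\Big)^2,\\
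\cL=-\partial_x^2+\kappa-\frac{3b^2}{\rho^2}+\frac{3c}2\rho-\frac{15}{16}\rho^2 .
\end{gather*}
Hence $n(\mathfrak q)=n(\cL)$.

On odd functions $\cL\ge0$, because $\cL r'=0$ and $r'<0$ on $(0,T/2)$. The even solution $y=\partial_\mu r$ of $\cL y=0$ satisfies
\[
y(0)>0>y(T/2),\qquad y'(T/2)=-\tfrac12r''(T/2)T_\mu,\qquad r''(T/2)>0 .
\]
By Sturm's separation theorem, $y$ has exactly one zero in $(0,T/2)$. Oscillation theory for the Neumann problem on this interval gives $n(\cL)=1$ if $T_\mu>0$ and $n(\cL)=2$ if $T_\mu<0$.

Now regard $G_2=-\int j$, $G_3=\cM/2$ and $G_4=\cP/2$ as functionals, so that
\[
S-b\int j=\cE+bG_2+wG_3+cG_4 .
\]
Vary $(b,w,c)$ with $T$ fixed, which is possible since $T_\mu\ne0$. Let $e_2,e_3,e_4$ be the corresponding derivatives of $(r,j)$. Then $\mathfrak q(e_i,\cdot)=-dG_i$. So the matrix of $\mathfrak q$ on their span is $-\mathbf D$, where $\mathbf D$ is the Schur complement in $\bJ$ of the entry $T_\mu/2$.

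The matrix $\mathbf D$ is invertible. The $\mathfrak q$-orthogonal complement of the span is the common kernel of $dG_2,dG_3,dG_4$, which is $\cT/\R i\Psi$. Hence
\[
n(\cL)=3-n(\mathbf D)+n(\Psi).
\]
Finally, $n(\bJ)=n(\mathbf D)+n(\cL)-1$ for either sign of $T_\mu$. The formula follows.
\end{proof}

\begin{proposition}\label{dyn}
Let $U$ be a single-bump wave with $\det\bJ\ne0$. It is stable if $n(\bJ)=2$ and unstable if $n(\bJ)=3$.
\end{proposition}

\begin{proof}
A change of gauge is a diffeomorphism between the spheres of mass $M$ in the corresponding spaces. It preserves the conserved quantities and the orbits. So the energy restricted to fixed mass and momentum has, in every gauge, a Hessian of index $n(\bJ)-2$, whose kernel is tangent to the orbit.

Let $n(\bJ)=2$. There is a linear combination $\widetilde S$ of the conserved quantities of \eqref{eq} with $\widetilde S'(U)=0$, such that $\widetilde S''(U)$ is positive on the nonzero vectors that are tangent to the constraints and orthogonal to $iU,U'$. This form is a compact perturbation of the $H^1$ inner product. So for large $K$ the conserved functional
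\[
\widetilde S(u)-\widetilde S(U)+K\big(\cM(u)-M\big)^2+K\big(\cP(\cG u)-\cP(\Psi)\big)^2
\]
has a Hessian at $U$ that is coercive on $\{iU,U'\}^\perp$. The functional is invariant under phase rotations and translations, so it is comparable to $d_U(u)^2$ near the orbit. Stability follows by continuity in time.

Let $n(\bJ)=3$. We pass to the gauge $a=0$, where the equation is Hamiltonian: $i\partial_tv=E'(v)$. The momentum there is $(iv',v)$. The wave becomes a quasi-periodic function $V$, which is a critical point of
\[
S_0(v)=E(v)+\tfrac{\omega_0}2(v,v)+\tfrac c2(iv',v),\qquad\omega_0=w-b/2 .
\]
Choose a smooth $e$, orthogonal to $V,iV',iV,V'$, with $S_0''(V)(e,e)=-1$. For small $\delta>0$ there are smooth data $v_0=V+\delta e+O(\delta^2)$ with the same mass and momentum as $V$. They satisfy $S_0(v_0)-S_0(V)\le-\delta^2/4$.

Suppose that a solution with these data stays in a small fixed neighborhood of the orbit for all $t\ge0$. By the implicit function theorem there are $C^1$ functions $\gamma,y$ such that
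\[
e^{-i\gamma(t)}v(t,\cdot+y(t))=V+\xi(t),\qquad\xi\perp iV,\ V'.
\]
Conservation of mass and momentum allows us to write $\xi=\beta e+\eta+O(\|\xi\|_{H^1}^2)$. Here $\beta(t)$ is continuous, $\eta$ is orthogonal to the same four vectors as $e$, and $S_0''(V)(e,\eta)=0$. The index is $1$, so $S_0''(V)$ is coercive on such $\eta$. Conservation of $S_0$ gives, for some $c_1>0$,
\[
-\beta^2+c_1\|\eta\|_{H^1}^2\le-\delta^2/2+O(\|\xi\|_{H^1}^3).
\]
Hence $\|\xi\|_{H^1}\lesssim|\beta|$ and $|\beta|\gtrsim\delta$. In particular $\beta$ has a fixed sign.

The equation for $\xi$ is
\[
i\partial_t\xi=S_0'(V+\xi)+(\gamma'-\omega_0)(V+\xi)+i(y'-c)\partial_x(V+\xi).
\]
Pairing it with $V$ and $iV'$ gives $|\gamma'-\omega_0|+|y'-c|\lesssim\|\xi\|_{H^1}$. Pairing it with $e$ then gives
\[
\frac d{dt}(i\xi,e)=-\beta+O(\beta^2).
\]
So $(i\xi,e)$ is unbounded, which is a contradiction. The data $v_0$ have mass $M$, so they correspond to smooth periodic data for \eqref{eq}.
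\end{proof}

\subsection{Diagonalization of the Hessian}
Put $z=s-c/2$ and $\nu=w+b/2$. In the variable $z$, the polynomial \eqref{P} reads
\begin{equation}\label{Pz}
P=(z^2+cz+\nu)^2-4bz(z+c)+2\mu z .
\end{equation}
We denote its roots by $z_j=s_j-c/2$. Define
\begin{gather*}
F(\rho,z)=\tfrac12z\rho^2-(z^2+cz+\nu)\rho+2bz+2bc-\mu,\\
\zeta=-i\frac{W'}W+\frac\rho4-\frac c2=\frac b\rho+\frac\rho4-\frac c2-\frac{i\rho'}{2\rho}.
\end{gather*}
Expanding and using \eqref{rho}, we find that, wherever $\rho>0$,
\begin{equation}\label{F}
F(\rho,z)=-\rho(z-\zeta)(z-\bar\zeta),\qquad P=(\partial_\rho F)^2-2zF .
\end{equation}
At a point where $\rho'\ne0$ the number $\zeta$ is not real, so \eqref{F} shows that
\begin{equation}\label{pos}
P>0\quad\text{for }z>0 .
\end{equation}

Let $Y=\partial_\rho F(\rho,\zeta)=\zeta\rho-\zeta^2-c\zeta-\nu$. Since $\partial_zF(\rho,\zeta)=i\rho'$, differentiating $F(\rho,\zeta)=0$ gives
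\begin{equation}\label{zeta}
\zeta'=iY,\qquad Y^2=P(\zeta).
\end{equation}
Here and below, the argument of $P$ is the variable $z$.

Suppose that $P$ has simple roots. The periods of $dz/Y$ on the elliptic curve $Y^2=P$ form a lattice that is invariant under conjugation. The homology classes with imaginary period therefore form an infinite cyclic group. For a nonzero class in this group, put
\[
\Gamma=\oint s^2\frac{dz}Y\Big/\oint\frac{dz}Y .
\]
The form $s^2dz/Y$ has no residues, because \eqref{P} has no cubic term. Thus $\Gamma$ depends only on $P$. It is real and depends continuously on $P$. If $P<0$ between two consecutive real roots $s_i<s_j$, then
\begin{equation}\label{mean}
\int_{s_i}^{s_j}\frac{s^2-\Gamma}{\sqrt{|P|}}\,ds=0 .
\end{equation}

We call a profile \emph{generic} if $b\ne0$, $\nu\ne0$ and $P$ has simple roots. Generic profiles are dense. For them, the map $\dot\bp\mapsto(\dot z_1,\dots,\dot z_4)$ is an isomorphism onto the vectors having the same conjugation symmetry as the roots, as one sees from the coefficients of \eqref{Pz}.

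\begin{proposition}\label{diag}
For a generic profile,
\begin{equation}\label{hess}
\bJ\dot\bp\cdot\dot\bp=\frac T4\sum_{j=1}^4\frac{s_j^2-\Gamma}{z_j}\,\dot z_j^2 .
\end{equation}
Moreover,
\begin{equation}\label{det}
\det\bJ=4\prod_{j=1}^4\tau_j,\qquad\tau_j=\frac{T(s_j^2-\Gamma)}{P'(z_j)} .
\end{equation}
If $\zeta$ never takes the value $z_j$, then $\tau_j=-\frac12\int_0^T(\zeta-z_j)^{-1}dx$.
\end{proposition}

\begin{proof}
The map $x\mapsto(\zeta,Y)$, $0\le x\le T$, is a cycle on the curve. By \eqref{zeta}, $dz/Y=i\,dx$ along it. So its period is $iT$, and it may be used in the definition of $\Gamma$. Integration by parts gives $\int_0^T\rho\zeta'=-\int_0^T\rho'\zeta=2i\Theta$. Hence
\[
\Theta=\frac1{2i}\oint\frac{Y+z^2+cz+\nu}z\,dz .
\]
The integrand equals $\rho$ on the cycle and has no pole there. After a small deformation the cycle avoids $z=0$ and the branch points, and its projection to the $z$-plane can be kept fixed as $\bp$ varies.

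Let dots denote derivatives along a straight line in $\bp$, with $z$ fixed. Then
\[
\ddot\Theta=\frac1{2i}\oint N(z)\frac{dz}Y,\qquad N=\frac{Y\ddot Y}z=\frac1z\Big(\frac{\ddot P}2-\frac{\dot P^2}{4P}\Big).
\]
At $z=0$ we have $Y=\pm\nu$, which is linear in $\bp$. So $N$ is regular there. At infinity,
\[
\pm Y=z^2+cz+(\nu-2b)+\frac\mu z+\frac{2b\nu-2b^2-c\mu}{z^2}+O(z^{-3}).
\]
The first four coefficients are affine in $\bp$, and so
\[
N=\big(4\dot b\dot w-2\dot b^2-2\dot c\dot\mu\big)z^{-1}+O(z^{-2}).
\]
The only poles of $N$ are simple poles at the $z_j$, where $\dot P(z_j)=-P'(z_j)\dot z_j$. Therefore
\begin{equation}\label{flat}
N=-\frac14\sum_j\frac{P'(z_j)\dot z_j^2}{z_j(z-z_j)},\qquad
-\frac14\sum_j\frac{P'(z_j)}{z_j}\dot z_j^2=4\dot b\dot w-2\dot b^2-2\dot c\dot\mu .
\end{equation}

Expanding $P$ at $z_j$, we obtain
\[
d\Big(\frac Y{z-z_j}\Big)=\Big(s^2-s_j^2-\frac{P'(z_j)}{2(z-z_j)}\Big)\frac{dz}Y .
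\]
Integration over the cycle gives
\[
P'(z_j)\oint\frac{dz}{(z-z_j)Y}=-2iT(s_j^2-\Gamma).
\]
This proves the last assertion and, with \eqref{flat}, formula \eqref{hess}. The form \eqref{hess} is obtained from the second sum in \eqref{flat} by multiplying its $j$th term by $-\tau_j$. That sum has determinant $4$ in the coordinates $\dot\bp$, and \eqref{det} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
By Proposition~\ref{dyn}, it suffices to show that $\det\bJ\ne0$, with $n(\bJ)=2$ in the stable cases and $n(\bJ)=3$ in the unstable one.

\emph{Case 1: $P$ has simple roots.} We first show that $s_j^2\ne\Gamma$ for each nonreal root. Otherwise $s_j=iy$ with $y$ real, because $\Gamma$ is real. Then $P=(s^2+y^2)(s^2+e)$ with $e\in\R\setminus\{0,y^2\}$. If $e<0$, then $\Gamma>0$ by \eqref{mean}. If $e>0$, we compute $\Gamma$ on a cycle around the segment joining $\pm i\min(\sqrt e,|y|)$, on which $P\ge0$. This gives $-\min(e,y^2)<\Gamma<0$. In both cases $\Gamma\ne-y^2$.

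For a generic profile, each pair of conjugate roots thus contributes one positive and one negative direction to \eqref{hess}. A real root has $z_j<0$ by \eqref{pos}. It contributes a negative direction if $s_j^2>\Gamma$ and a positive one if $s_j^2<\Gamma$. There are three possibilities.
\begin{itemize}
\item If there is no real root, then $n(\bJ)=2$.
\item If $s_1<s_2<s_3<s_4$, then by \eqref{mean} the function $s^2-\Gamma$ vanishes in both $(s_1,s_2)$ and $(s_3,s_4)$. Its signs at the roots are $+,-,-,+$, so $n(\bJ)=2$.
\item If $s_1<s_2$ are the only real roots, then \eqref{mean} shows that $\Gamma<\max(s_1^2,s_2^2)$ and that $\Gamma-\min(s_1^2,s_2^2)$ has the sign of $I(P)$. So $n(\bJ)=2$ if $I(P)>0$, and $n(\bJ)=3$ if $I(P)<0$.
\end{itemize}
In each of these cases all the $\tau_j$ are nonzero, whether or not the profile is generic. Formula \eqref{det} extends by continuity to all profiles for which $P$ has simple roots. So $\det\bJ\ne0$, and $n(\bJ)$ is that of the nearby generic profiles. We also note from this list that a generic profile with $\det\bJ>0$ has $n(\bJ)=2$.

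\emph{Case 2: $P$ has a multiple root $z_0=s_0-c/2$.} Write
\[
P=P_2(z-z_0)^2+4s_0(z-z_0)^3+(z-z_0)^4 .
\]
By \eqref{zeta}, the nonconstant function $\zeta$ solves $\zeta''=-P'(\zeta)/2$ and cannot take the value $z_0$. So
\[
\sigma=\frac1{\zeta-z_0}=\frac W{-iW'+(\rho/4-c/2-z_0)W}
\]
is smooth and $T$-periodic, even if $W$ has zeros. It satisfies $\sigma'^2=-(P_2\sigma^2+4s_0\sigma+1)$, and hence $\sigma''=-P_2\sigma-2s_0$. Periodicity forces $P_2>0$.

A nonreal double root would have $P_2=(z_0-\bar z_0)^2<0$. So $z_0$ is real and exactly double, and $\int_0^T\sigma=-2Ts_0/P_2$. The other two roots satisfy
\[
s_3+s_4=-2s_0,\qquad(s_0-s_3)(s_0-s_4)=P_2 .
\]
If $s_0=0$ they are nonreal, and this case is not claimed in the theorem.

Let $s_0\ne0$, and approximate the profile by generic ones. For the two roots tending to $z_0$, the last assertion of Proposition~\ref{diag} gives $\tau_1,\tau_2\to Ts_0/P_2\ne0$. If $s_3=s_4$, the same argument shows that $\tau_3\tau_4$ has a positive limit. If $s_3\ne s_4$, we use that $\tau_1$ is bounded while $P'(z_1)\to0$. This gives $\Gamma\to s_0^2$, and so
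\[
\tau_3\tau_4\to\frac{T^2(s_3^2-s_0^2)(s_4^2-s_0^2)}{P'(z_3)P'(z_4)}=\frac{T^2}{4P_2}>0 .
\]
Thus $\det\bJ>0$, and $n(\bJ)=2$ by the last remark in Case 1.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor}]
If $b=0$ and $h<0$, then $P=(z^2+cz+\omega)^2+2hz$ is positive for $z<0$. It is positive for $z>0$ by \eqref{pos}. A root at $z=0$ would require $\omega=0$ and would then be simple, which is impossible. So $P$ has no real root, and Theorem~\ref{thm3} applies. The remaining assertions follow from Section~\ref{hay}.
\end{proof}

\section{Stability in the long-period limit}\label{sec5}
We prove Theorem~\ref{thm2}.

(i) As $L\to\infty$ we have $(h,b)\to0$, so $P\to(s^2+k^2)^2$. For large $L$ there is no real root, and Theorem~\ref{thm3} applies.

(ii) For any family as in the statement, $(h,b)\to0$ and $\rho_+\to4c$. Up to phase and translation, its members are therefore the profiles of Lemma~\ref{massless}. Taking $|\vartheta|\le\pi$, we deduce from \eqref{phase} that
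\begin{equation}\label{aL}
|\alpha_0(\vartheta)|=\alpha_L+o(1).
\end{equation}
Since $\kappa=\lambda b$, formula \eqref{P} shows that the coefficients of $\ell^4P$, as a polynomial in $\sigma=\ell s$, differ by $O(1/\ell)$ from those of
\[
P_0(\sigma)=\sigma^4+2cB\sigma-cH .
\]
The criterion in Theorem~\ref{thm3} is invariant under $s\mapsto\ell s$ and $s\mapsto-s$. So we may assume $0\le\vartheta\le\pi$.

If $H<0$, then $P_0$ is convex and $P_0(0)>0$. Its real roots, if any, are nonzero and of one sign. The same holds for nearby polynomials. They all fall in the stable cases of Theorem~\ref{thm3}, since $I>0$ when $s_1<s_2$ have the same sign.

If $H\ge0$, then $P_0$ has exactly two real roots, and they are simple. After rescaling they are $-1$ and $n\in[0,1]$, and $P_0$ becomes
\begin{equation}\label{Pn}
(\sigma+1)(\sigma-n)\big(\sigma^2-(1-n)\sigma+1-n+n^2\big).
\end{equation}
The constant coefficient is $-n(1-n+n^2)$, which decreases with $n$. The linear coefficient is $(1-n)(1+n^2)$, which also decreases. Hence the scale-invariant ratio $cH|cB|^{-4/3}$ is a strictly increasing function of $n$. So $n$ increases from $0$ to $1$ as $\vartheta$ increases from $\pi/2$ to $\pi$.

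By Appendix~\ref{appB} there is $n_*\in(0,1)$ such that $I(P_0)>0$ for $n<n_*$ and $I(P_0)<0$ for $n>n_*$. Let $\vartheta_*\in(\pi/2,\pi)$ correspond to $n_*$, and define
\[
\alpha_*=\alpha_0(\vartheta_*).
\]
By Appendix~\ref{appA}, $\alpha_0$ depends only on the same ratio, so $\alpha_*$ is independent of $c$.

Thus all polynomials near $P_0$ satisfy the stability criterion if $|\vartheta|<\vartheta_*$, and the instability criterion if $|\vartheta|>\vartheta_*$. Any sequence $L\to\infty$ has a subsequence along which $\vartheta$ converges. The assertion now follows from \eqref{aL} and the monotonicity of $\alpha_0$.

(iii) Choose $L'$ with $|L'-L|\le\pi/c$ and $\alpha_{L'}=0$. By (ii), $U^{L'}$ is stable. Put $\gamma=L'/L$ and $\widetilde U^L(x)=\gamma^{1/2}U^{L'}(\gamma x)$. By the scaling invariance of \eqref{eq}, this is a stable single-bump wave on $\T_{2L}$ with frequency $\gamma^2\omega$ and speed $\gamma c$. All derivatives of $\varphi$ are $O(\langle x\rangle^{-1})$, so
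\[
\big|\partial_x^m\big(\gamma^{1/2}\varphi(\gamma x)-\varphi(x)\big)\big|\lesssim|\gamma-1|\lesssim L^{-1}.
\]
Together with \eqref{rate} for $U^{L'}$, this gives the stated bound.\hfill$\square$

\appendix
\section{Monotonicity of the limiting phase}\label{appA}
The function \eqref{alpha0} is odd, so let $0<\vartheta<\pi$. Then $R_0>0$, and
\[
q(R)=(R-R_0)\big(cR(R+R_0)+4B^2/R_0\big).
\]
With $\Lambda=cR_0^3/(4B^2)$ and $R=R_0t$, we obtain
\[
\alpha_0=\int_1^\infty\frac{dt}{t\sqrt{(t-1)(1+\Lambda t(t+1))}},\qquad
\frac{cH}{|cB|^{4/3}}=\frac{1-\Lambda}{(4\Lambda)^{1/3}} .
\]
As $\vartheta$ goes from $0$ to $\pi$, the ratio $H|B|^{-4/3}$ increases strictly from $-\infty$ to $\infty$. So $\Lambda$ decreases strictly from $\infty$ to $0$, and $\alpha_0$ increases strictly from $0$ to $\int_1^\infty t^{-1}(t-1)^{-1/2}dt=\pi$.

\section{Monotonicity of the stability integral}\label{appB}
For the polynomial \eqref{Pn}, put $\tau=2n/(1+n)\in[0,1]$ and $\sigma=n-(1+n)t$. Then $I$ is a positive multiple of
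\[
f(\tau)=\int_0^1\sqrt{\frac t{1-t}}\;\frac{t-\tau}{\sqrt{D}}\,dt,\qquad
D=t^2+(1-2\tau)t+1-2\tau+\tfrac32\tau^2>0 .
\]
Clearly $f(0)>0>f(1)$. For $t>0$,
\[
\frac\partial{\partial\tau}\frac{t-\tau}{\sqrt D}=-\frac{1-\tau+t\tau/2}{D^{3/2}}<0 .
\]
So $f$ is strictly decreasing and has a unique zero $\tau_*\in(0,1)$. This gives $n_*=\tau_*/(2-\tau_*)$.

\end{document}
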